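\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\lk}{lk}
\newcommand{\Skel}{\mathrm{Skel}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Rotation Numbers in Open Books by Counting Zeros]{Rotation Numbers in Open Books\\ by Counting Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Durst, Kegel, and Licata expressed the rotation number of a null-homologous Legendrian knot in an open book with a Morse structure in terms of the cusps of its front and certain intersection numbers. We give a short proof of their formula. The vector field of the Morse structure is a transverse section of the contact structure over the whole manifold. The cusps measure how the knot turns relative to this section, and the intersection numbers count the zeros of the section on a Seifert surface. The argument uses no Reidemeister moves, treats all closed contact $3$-manifolds at once, and also identifies the integral Euler class.
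\end{abstract}

\maketitle

\section{Introduction}

In the standard contact $\mathbb{R}^3$, the rotation number of an oriented Legendrian knot is half the signed number of cusps in its front. There are related formulas for knots in lens spaces \cite{Co12} and for knots lying on a page of an open book \cite{EtOz08, DuKe18}. Gay and Licata \cite{GaLi18} defined fronts in any closed contact $3$-manifold by equipping a supporting open book with a \textit{Morse structure}, and Durst, Kegel, and Licata \cite{DKL} found the rotation number formula for these fronts. The purpose of this paper is to derive their formula from a single degree computation.

Let $(M,\xi)$ be a closed contact $3$-manifold supported by an open book $(B,\pi)$ with a compatible Morse structure. Such a structure includes a vector field $V$ tangent to the pages $\Sigma_t$. As $t$ varies, the sources of $V|_{\Sigma_t}$ sweep out a link $L_0$ and the saddles sweep out a link $L_1$. Orient both by increasing $t$ and set $\mathcal{L}=L_0\cup -L_1$. Let $\Lambda$ be an oriented null-homologous Legendrian knot whose front $\mathcal{F}(\Lambda)$ has $D$ down cusps and $U$ up cusps. The definitions are recalled in Section~\ref{sec:back}.

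\begin{theorem}[{\cite[Theorem 1.1]{DKL}}]\label{thm:sphere}
If $M$ is an integer homology sphere, then
\[ \rot(\Lambda)=\frac12(D-U)+\lk(B\cup\mathcal{L},\Lambda).\]
\end{theorem}

In a general $M$ the rotation number depends on a Seifert surface. We write $\bullet$ for the algebraic intersection number.

\begin{theorem}[{cf.\ \cite[Theorem 1.3]{DKL}}]\label{thm:main}
For any $M$ and any Seifert surface $H$ for $\Lambda$,
\[ \rot_H(\Lambda)=\frac12(D-U)+\lk(B,\Lambda)+\mathcal{L}\bullet H.\]
\end{theorem}

In \cite{DKL} the knot is assumed to miss the page $\Sigma_0$, and the homology class of a Seifert surface $H_X$ is specified by an auxiliary link $X$. That statement is the case $H=H_X$ of Theorem~\ref{thm:main}; our proof needs neither the assumption nor the link. The same argument also gives the Euler class.

\begin{theorem}[{\cite[Theorem 1.4]{DKL}}]\label{thm:euler}
The class $[\mathcal{L}]\in H_1(M;\mathbb{Z})$ is Poincar\'e dual to $e(\xi)\in H^2(M;\mathbb{Z})$.
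\end{theorem}

The only earlier proof of these theorems that we know is the one in \cite{DKL}. It starts from the observation that $V$ trivializes $\xi$ away from $B\cup\mathcal{L}$, and it arranges for a Seifert surface to avoid this link. To do so it pushes $\Lambda$ across $L_1$, $L_0$, and $B$ by three different sequences of the front moves from \cite{GaLi18} and its corrigendum, tracks the cusps created by each, and removes the remaining intersections by tubing. We keep the starting observation but leave $\Lambda$ and $H$ where they are. The field $V$ is a section of $\xi$ over all of $M$, binding included, and $B\cup\mathcal{L}$ is its oriented zero set. The intersections with $H$ can therefore be counted, and there is no need to remove them.

The tools are classical. The cusp count is the one used in $\mathbb{R}^3$; see \cite[Section 2.6.2]{Et05} or \cite[Proposition 3.5.19]{Ge08}. Counting the zeros of a section of $\xi$ on a Seifert surface goes back at least to Bennequin's work on the self-linking number \cite{Be83}. Etnyre and Ozbagci \cite{EtOz08} use the zero set of a section to find the Euler class for hyperelliptic open books. Closest to our argument is the treatment of Lagrangian projections in \cite[Section 5]{DKL}, where the critical points on one page contribute $\pm1$ to the rotation number of a knot that is null-homologous in the complement of a page. What is added here is Lemma~\ref{lem:zeros}, which accounts for $B$, $L_0$, and $L_1$ together and on the closed manifold. We do not revisit the algorithms in \cite[Section 4]{DKL} for reading $\mathcal{L}\bullet H$ from a diagram.

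\section{Background and notation}\label{sec:back}

Contact structures are positive and cooriented, and we write $t$ for the circle-valued function $\pi$ on $M\setminus B$. A Morse structure compatible with $\xi$ consists of a smooth function $F$ and a smooth vector field $V$ on $M$. We use only the following parts of its definition \cite[Definitions 3.1 and 4.1]{GaLi18}, in which $\alpha$ is a contact form for $\xi$ on $M\setminus B$.

\begin{enumerate}
\item[(M1)] The form $d\alpha$ is a positive area form on the interior of each page, that is, $dt\wedge d\alpha>0$. The field $V$ is tangent to the pages and is their Liouville field: $\iota_V d\alpha=\alpha$ on the interior of each page.
\item[(M2)] On the interior of each page, $F$ is a Morse function with critical points of index $0$ and $1$ only, and $V$ is gradient-like for it. The zeros of $V$ there are thus nondegenerate sources and saddles.
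\item[(M3)] Near each component of $B$ there are positively oriented solid torus coordinates $(\rho,\mu,\lambda)$ in which $B=\{\rho=0\}$, oriented by $\lambda$, and
\[ t=\mu,\qquad V=-\tfrac{\rho}{2}\,\partial_\rho,\qquad \alpha=d\mu+\rho^{-2}d\lambda.\]
In particular, $\xi=\ker(d\lambda+\rho^2d\mu)$ near $B$.
\end{enumerate}
By (M1) we have $\alpha(V)=d\alpha(V,V)=0$ away from $B$, and by (M3) the field $V$ vanishes on $B$. Hence $V$ is a smooth section of $\xi$ over $M$.

The \textit{skeleton} $\Skel$ is the union of the orbits of $V$ that converge in forward time to a point of $L_0\cup L_1$. Every orbit in $Y=M\setminus(B\cup\Skel)$ runs into the binding, and we let $y$ be the value of $\lambda$ at which it arrives. The \textit{front projection} is the map $(y,t)$ from $Y$ to a union of tori, one for each component of $B$. It is invariant under the flow, so by (M3) it is a submersion whose fibers are the orbits of $V$.

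The next lemma is a local form of \cite[Theorem 1.1]{GaLi18}. We include a proof so that everything below rests on the definitions.

\begin{lemma}\label{lem:chart}
There is a function $x>0$ on $Y$ such that $(x,y,t)$ are local coordinates, $V$ is a positive multiple of $\partial_x$, and $\alpha$ is a positive multiple of $dt+x\,dy$.
\end{lemma}

\begin{proof}
Since $\alpha(V)=0$, we can write $\alpha=a\,dy+b\,dt$. The Liouville equation reads $Va=a$, and $a>0$ near $B$, so $a>0$ on $Y$. Thus $\alpha=a(dy+u\,dt)$ with $u=b/a$, and the contact condition says $Vu\neq0$. Near $B$, the function $u=\rho^2$ is positive and decreases along $V$. It is therefore decreasing and positive along every orbit in $Y$. Take $x=1/u$.
\end{proof}

As in \cite{GaLi18, DKL}, Legendrian knots are in general position: $\Lambda$ misses $B\cup\mathcal{L}$, it is transverse to the skeleton, and the singular points of its front $\mathcal{F}(\Lambda)=\big(y(s),t(s)\big)$ are semicubical cusps. The Legendrian condition on $Y$ is $t'=-xy'$, so the cusps are the points where $y'=0$, and $y''\neq0$ at each of them. With $t$ drawn vertically, a cusp is \textit{down} if the front passes from its upper branch to its lower branch, and \textit{up} otherwise.

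Finally, for nowhere zero sections $\sigma,\tau$ of $\xi|_\Lambda$, let $w(\sigma,\tau)$ be the number of counterclockwise turns that $\sigma$ makes relative to $\tau$ along $\Lambda$. By definition, $\rot_H(\Lambda)=w(\Lambda',E)$, where $\Lambda'$ is the velocity of $\Lambda$ and $E$ is any nowhere zero section of $\xi|_H$. The zero set of a section of $\xi$ transverse to the zero section is oriented as usual: the derivative of the section carries the oriented normal planes of the zero set to $\xi$ preserving orientation.

\section{Counting zeros and cusps}

\subsection{The rotation number}

The proof compares $\Lambda'$ with $V$, and then $V$ with a trivialization over $H$. The signs come from Lemmas~\ref{lem:zeros} and~\ref{lem:cusps} below.

\begin{proof}[Proof of Theorems~\ref{thm:sphere} and~\ref{thm:main}]
We may assume that $H$ is transverse to $B\cup\mathcal{L}$. Choose a nowhere zero section $E$ of $\xi|_H$. Since $V$ has no zeros on $\Lambda$,
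\[ \rot_H(\Lambda)=w(\Lambda',E)=w(\Lambda',V)+w(V,E).\]
The first summand is $\frac12(D-U)$ by Lemma~\ref{lem:cusps}.

In the trivialization given by $E$, the section $V|_H$ is a map $H\to\mathbb{R}^2$. Its winding number along $\partial H$ is $w(V,E)$, and this equals the sum of the local degrees at its zeros. By Lemma~\ref{lem:zeros}, these zeros are the intersections of $B\cup\mathcal{L}$ with $H$, and each local degree is the sign of the intersection. Therefore
\[ w(V,E)=(B\cup\mathcal{L})\bullet H=\lk(B,\Lambda)+\mathcal{L}\bullet H.\]
This proves Theorem~\ref{thm:main}. In a homology sphere $\mathcal{L}\bullet H=\lk(\mathcal{L},\Lambda)$, which gives Theorem~\ref{thm:sphere}.
\end{proof}

\begin{lemma}\label{lem:zeros}
The section $V$ of $\xi$ is transverse to the zero section, and its oriented zero set is $B\cup L_0\cup-L_1$.
\end{lemma}

\begin{proof}
The zeros of $V$ are the points of $B\cup L_0\cup L_1$. Through a zero $p$, let $S$ be the page if $p\in L_0\cup L_1$, and the meridional disc $\{\lambda=\text{const}\}$, oriented by $\rho\,d\rho\wedge d\mu$, if $p\in B$. In either case $V$ is tangent to $S$, and the link $B$, $L_0$, or $L_1$ crosses $S$ positively at $p$. Moreover, $T_pS=\xi_p$ as oriented planes. On $B$ this is immediate from (M3). On $L_0\cup L_1$ it holds because $\alpha|_S=\iota_Vd\alpha|_S$ vanishes at $p$ and both planes are oriented by $d\alpha$.

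It follows that the derivative of the section at $p$, restricted to the normal plane $T_pS$, is the linearization of the vector field $V|_S$. This field has a nondegenerate sink if $p\in B$, a source if $p\in L_0$, and a saddle if $p\in L_1$. The determinant is positive in the first two cases and negative in the third.
\end{proof}

\begin{lemma}\label{lem:cusps}
We have $w(\Lambda',V)=\frac12(D-U)$.
\end{lemma}

\begin{proof}
Twice $w(\Lambda',V)$ is the signed number of times that $\Lambda'$ crosses the line $\mathbb{R}V\subset\xi$, with counterclockwise crossings counted positively. There are no crossings on the skeleton, since $V$ is tangent to it and $\Lambda$ is transverse to it. On $Y$, Lemma~\ref{lem:chart} provides the positive frame $(\partial_x,\ \partial_y-x\partial_t)$ of $\xi$, whose first vector points along $V$. In this frame $\Lambda'=(x',y')$, so the crossings occur exactly at the cusps.

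Suppose there is a cusp at $s=0$. Then $x'(0)\neq0$ because $\Lambda'\neq0$. The slope $y'/x'$ has derivative $y''(0)/x'(0)$ there, so the crossing is counterclockwise exactly when $x'(0)y''(0)>0$. Up to a constant, the height of the front above its tangent line at the cusp is $h=t+x(0)\,y$, and
\[ h'=\big(x(0)-x\big)\,y'=-x'(0)\,y''(0)\,s^2+O(s^3).\]
So the crossing is counterclockwise exactly when $h$ decreases through the cusp, that is, when the cusp is down.
\end{proof}

\begin{example}
We check the signs of the linking terms in the standard $S^3\subset\mathbb{C}^2$. Take $B=\{z_1=0\}$, $t=\arg z_1$, $y=\arg z_2$, and $x=|z_2/z_1|^2$, with $\alpha=dt+x\,dy$ and $V=x\partial_x$. Then $L_0=\{z_2=0\}$ and $L_1$ is empty. For coprime $p,q>0$, the curve $(x,y,t)=(p/q,-qs,ps)$ is a Legendrian knot $\Lambda$ without cusps. It has $\lk(B,\Lambda)=p$ and $\lk(L_0,\Lambda)=-q$, so Theorem~\ref{thm:sphere} gives $\rot(\Lambda)=p-q$. Directly, $\Lambda'$ is $-ipz_1/\bar z_2$ times the global nowhere zero section $(-\bar z_2,\bar z_1)$ of $\xi$, and this coefficient winds $p-q$ times.
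\end{example}

\subsection{The Euler class}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
The Euler class of an oriented vector bundle over a closed oriented manifold is Poincar\'e dual, over $\mathbb{Z}$, to the oriented zero set of any section transverse to the zero section; see, for example, \cite[Chapter VI, Sections 11--12]{Br93}. By Lemma~\ref{lem:zeros}, $e(\xi)$ is dual to $[B]+[\mathcal{L}]$, and $[B]=0$ because $B$ bounds a page.
\end{proof}

\begin{remark}
In \cite{DKL}, Theorem~\ref{thm:euler} is deduced from the rotation number formula by evaluating both classes on closed surfaces. Such evaluations determine a class in $H^2(M;\mathbb{Z})$ only modulo torsion. The proof above accounts for the torsion as well.
\end{remark}

\end{document}
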